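\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ex}{\mathcal{E}_\eps}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[The size effect in multiple slip]{The size effect in single crystals with infinite latent hardening: a transition between three and four active slip systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

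\begin{document}

\begin{abstract}
We study the Conti--Ortiz model of single-crystal plasticity in three dimensions with affine Dirichlet data. The size effect is the amount by which the minimal energy exceeds its relaxed value when dislocations carry a small line energy $\eps$. For generic slip systems and almost every datum, we determine its scaling exponent. The excess is of order $\eps^{2/3}$ if two or three systems are active, and it is $\eps^{1+o(1)}$ if at least four are active. In particular, the exponent known from antiplane double slip is lost before von Mises' condition of five independent systems is met. Both laws follow from algebraic criteria on the active systems, and both occur in face-centred cubic crystals.
\end{abstract}

\maketitle

\section{Introduction}

A ductile crystal deforms by shear on finitely many slip systems. Latent hardening makes it costly to use two of them at the same point. The associated variational problem is therefore not convex, and the crystal forms patterns of single-slip regions \cite{OR}. Conti and Ortiz \cite{CO} analysed the limit of infinite latent hardening. They showed that laminates of finite depth remove the single-slip constraint at the macroscopic level. They then added the line energy of dislocations and derived optimal scaling laws, in a scalar reduction with two slip systems in antiplane shear. The exponents are $2/3$ for branched patterns and $1/2$, the Hall--Petch exponent, for laminates in a compliant grain boundary.

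A general strain activates more than two systems, and the problem is then vectorial. The purpose of this article is to find the size effect in this situation, for a grain with a rigid boundary. The answer depends on the datum through
\begin{itemize}
\item the linear span of the strains of the active systems,
\item and the position of the active slip planes relative to this span.
\end{itemize}
For a generic crystal, only the number of active systems matters.

\subsection{The problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. We write $\Sym$ for the symmetric $3\times3$ matrices, $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $e(u)$ for the symmetric part of $\nabla u$. A slip system is a pair $(s_i,m_i)$ of orthogonal unit vectors, the slip direction and the normal of the slip plane. Given $N$ systems, we set $M_i=s_i\odot m_i$ and $\gamma\cdot M=\sum_i\gamma_iM_i$. Let $\tau_i>0$ be the critical shear stresses and let $\C$ be a symmetric, positive definite elasticity tensor. We consider
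\begin{equation}\label{eq:energy}
E_\eps(u,\gamma)=\int_\Omega\Big(\tfrac12\C(e(u)-\gamma\cdot M):(e(u)-\gamma\cdot M)+\sum_i\tau_i|\gamma_i|\Big)dx+\eps\mu_\gamma(\Omega),
\qquad \mu_\gamma=\sum_i|m_i\times D\gamma_i|.
\end{equation}
The measure $\mu_\gamma$ is the dislocation density. Dislocations of different systems do not cancel; see \cite{CO,AD2} for a discussion of this convention. After rescaling, $\eps$ is inversely proportional to the size of the grain.

For $F\in\Sym$, a pair $(u,\gamma)\in H^1(\Omega;\R^3)\times L^2(\Omega;\R^N)$ is \emph{admissible} if $\mu_\gamma$ is finite, $u=Fx$ on $\partial\Omega$, and the single-slip condition holds:
\begin{equation}\label{eq:single}
\gamma_i\gamma_j=0\quad\text{a.e.\ in }\Omega\text{ for all }i\ne j.
\end{equation}
The relaxed energy density is that of ideal multi-slip plasticity,
\begin{equation}\label{eq:W}
W(F)=\min_{\gamma\in\R^N}\Big(\tfrac12\C(F-\gamma\cdot M):(F-\gamma\cdot M)+\sum_i\tau_i|\gamma_i|\Big).
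\end{equation}
We are interested in the \emph{excess}
\[
\Ex(F)=\inf\{E_\eps(u,\gamma):(u,\gamma)\text{ admissible}\}-|\Omega|W(F).
\]
It is essential to subtract the exact value $|\Omega|W(F)$. An estimate of the total energy up to constant factors is dominated by the dissipation as $\eps\to0$ and does not detect the size effect.

Let $\gamma^*$ be a minimizer in \eqref{eq:W}. The plastic strain $F^p=\gamma^*\cdot M$ and the stress $\sigma_F=\C(F-F^p)$ do not depend on its choice. Optimality means that $|\sigma_F:M_i|\le\tau_i$ for all $i$, and that $\sigma_F:M_i=\tau_i\operatorname{sign}\gamma_i^*$ whenever $\gamma_i^*\neq0$. We define the \emph{active set} and its span by
\[
A=\{i:|\sigma_F:M_i|=\tau_i\},\qquad X=\operatorname{span}\{M_i:i\in A\}.
\]
After replacing some $s_i$ by $-s_i$, we may and do assume that $\sigma_F:M_i=\tau_i$ for $i\in A$. Then $\gamma^*\ge0$. We call $F$ \emph{regular} if $\gamma^*$ can be chosen with $\gamma^*_i>0$ for all $i\in A$. Almost every $F$ is regular (Lemma~\ref{lem:data}).

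Throughout, $\eps$ is sufficiently small. The constants $c,C>0$, and those implicit in $\lesssim$, may depend on $\Omega$, the material and $F$, but not on $\eps$.

\subsection{Main result for generic crystals}

We identify a slip system with the frame $(s,m,s\times m)\in SO(3)$.

\begin{theorem}[Scaling of the excess]\label{thm:generic}
Let $\Omega$ be of class $C^1$. There is a proper real-analytic subset of $SO(3)^N$ such that, for all families of slip systems outside this set, all $\tau_i>0$, all $\C$ and almost every $F\in\Sym$, the following holds.
\begin{itemize}
\item[(i)] If $\#A\le1$, then $\Ex(F)=0$.
\item[(ii)] If $\#A\in\{2,3\}$, then $c\,\eps^{2/3}\le\Ex(F)\le C\eps^{2/3}$.
\item[(iii)] If $\#A\ge4$, then $c\,\eps|\log\eps|\le\Ex(F)\le\eps\exp\big(C|\log\eps|^{1/2}\big)$.
\end{itemize}
\end{theorem}

For multi-well energies of staircase type, a laminate of order $n$ leads to the scaling $\eps^{2/(n+2)}$, so that deeper laminates are more expensive \cite{RT2}. Here the trend is the opposite one, although the natural laminates become deeper as more systems are activated.

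\subsection{Main results for arbitrary crystals}

Theorem~\ref{thm:generic} follows from two criteria which require no genericity. Orthogonal complements are taken in $\Sym$.

\begin{definition}\label{def}
The space $X$ is \emph{rigid} if there are $\sigma_1,\sigma_2,\sigma_3\in X^\perp$ with one of the following properties:
\begin{itemize}
\item[(R1)] $\sigma_k=\xi_k\otimes\xi_k$ for a basis $\xi_1,\xi_2,\xi_3$ of $\R^3$;
\item[(R2)] the cubic $p(\xi)=\det(\sigma_1\xi,\sigma_2\xi,\sigma_3\xi)$ satisfies $\nabla p(\xi)\ne0$ for all $\xi\in\R^3\setminus\{0\}$.
\end{itemize}
A normal $m$ is \emph{soft} for $X$ if $\sigma m\ne0$ for all $\sigma\in X^\perp\setminus\{0\}$.
\end{definition}

Softness says that the restrictions of the elements of $X$ to the plane $m^\perp$ exhaust all quadratic forms on this plane.

\begin{theorem}[The exponent $2/3$]\label{thm:rigid}
\leavevmode
\begin{itemize}
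\item[(i)] For every $F$, we have $\Ex(F)\le C\eps^{2/3}$.
\item[(ii)] Assume that $X$ is rigid and that $F^p\notin\operatorname{span}\{M_j:j\in A,\ m_j\parallel m_i\}$ for every $i\in A$, where $A\neq\emptyset$. Then $\Ex(F)\ge c\,\eps^{2/3}$.
\end{itemize}
\end{theorem}

\begin{theorem}[The exponent $1$]\label{thm:soft}
\leavevmode
\begin{itemize}
\item[(i)] If $F$ is regular and $m_i$ is soft for $X$ for all $i\in A$, then $\Ex(F)\le\eps\exp(C|\log\eps|^{1/2})$.
\item[(ii)] If $\Omega$ is of class $C^1$ and $F^p$ is not of the form $a\odot m_i$ for any $a\in\R^3$ and $1\le i\le N$, then $\Ex(F)\ge c\,\eps|\log\eps|$.
\end{itemize}
\end{theorem}

The slips constructed for the upper bounds have compact support in $\Omega$. These bounds therefore persist if jumps of $\gamma$ at $\partial\Omega$ are penalized, or if $\mu_\gamma$ is replaced by the smaller measure $|\operatorname{curl}\sum_i\gamma_is_i\otimes m_i|$.

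\begin{corollary}[Face-centred cubic crystals]\label{cor:fcc}
Let $\Omega$ be of class $C^1$, consider the twelve systems $\{111\}\langle110\rangle$, and let $F$ be regular. If exactly two systems are active and they lie on different planes, then $c\,\eps^{2/3}\le\Ex(F)\le C\eps^{2/3}$. If five independent systems are active and $F^p$ is not of the form $a\odot m_i$, then the bounds of Theorem~\ref{thm:generic}(iii) hold.
\end{corollary}

We leave two questions open. We do not identify the subpolynomial factor in Theorem~\ref{thm:generic}(iii). Moreover, non-generic crystals, including the cubic ones, have active sets which satisfy neither of the two criteria. For these we only have Theorem~\ref{thm:rigid}(i) and Theorem~\ref{thm:soft}(ii). We also point out that our constructions concentrate slip in arbitrarily thin bands. This is permitted in \eqref{eq:energy}, but would not be in the presence of self-hardening.

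\subsection{Some remarks on the challenges in multiple slip}

Three features distinguish the problem from its scalar version.
\begin{itemize}
\item \emph{Crossing bands.} Laminates need not be nested. If the band thicknesses are well separated, arbitrarily many families of bands can cross at the same spacing $\ell$, at a cost of order $\eps/\ell$. Conversely, \eqref{eq:single} forces this cost.
\item \emph{Cutting off bands.} Bands whose strength varies leave an elastic strain of order $\ell$. For rigid $X$ such an error cannot be avoided, which leads to the balance $\ell^2\sim\eps/\ell$. For soft normals it can be moved into $X$ and absorbed by a further generation of bands.
\item \emph{The exact dissipation.} Slip on an inactive system, or with the wrong sign, is charged linearly. Hence every generation must use only active systems and only positive slips. We ensure this by holding back a reserve of slip which dominates the error at every point.
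\end{itemize}

\subsection{Relation to the literature}

The closest work is \cite{CO}, whose scalar model was studied for small volume fractions in \cite{CZ}. Anguige and Dondl \cite{AD1} obtained scaling laws for a particular shear experiment with free lateral faces. They also showed that the single-slip condition relaxes within each slip plane \cite{AD2}; see \cite{ADK} for existence results. We are not aware of earlier scaling laws for the excess in the three-dimensional model with general slip systems.

The dyadic refinement in Theorem~\ref{thm:rigid}(i) goes back to Kohn and M\"uller \cite{KM}, and concentration of slip is already used in \cite{CO}. Our proof of Theorem~\ref{thm:rigid}(ii) combines a multiplier estimate with a pointwise nonlinear relation, in the spirit of \cite{RT1,RRT}. Logarithmic losses caused by the boundary are known for martensites \cite{GRTZ}. The iteration behind Theorem~\ref{thm:soft}(i) is a quantitative form of convex integration, compare \cite{MS,RZZ}. It is measured in the oscillation seminorm of Keller \cite{K}, and the final choice of parameters is the one familiar from the Tartar square \cite{Wi,Ch}.

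\subsection{Outline of the article}

Section~\ref{sec:prelim} collects an identity for the excess and the two estimates on which the lower bounds rest. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. In Section~\ref{sec:generic} we verify the criteria and deduce Theorem~\ref{thm:generic} and Corollary~\ref{cor:fcc}.

\section{Preliminaries}\label{sec:prelim}

We write $d(x)=\dist(x,\partial\Omega)$ and use that $|\{x\in\R^3:d(x)<r\}|\lesssim r$ for $r\le4$.

\subsection{An identity for the excess}

Let $(u,\gamma)$ be admissible. We set
\[
\varphi=u-Fx\in H^1_0(\Omega;\R^3),\qquad \zeta=F^p+e(\varphi)-\gamma\cdot M,\qquad \Delta=E_\eps(u,\gamma)-|\Omega|W(F).
\]
Then $e(u)-\gamma\cdot M=(F-F^p)+\zeta$. We expand the square and use $\int_\Omega e(\varphi)\,dx=0$ and $\sigma_F:F^p=\sum_i\tau_i|\gamma_i^*|$. This gives
\begin{equation}\label{eq:identity}
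\Delta=\frac12\int_\Omega\C\zeta:\zeta\,dx+\sum_i\int_\Omega\big(\tau_i|\gamma_i|-(\sigma_F:M_i)\gamma_i\big)dx+\eps\mu_\gamma(\Omega).
\end{equation}
All terms are nonnegative, and hence
\begin{equation}\label{eq:coercive}
\|\zeta\|_{L^2}^2+\sum_{i\notin A}\|\gamma_i\|_{L^1}+\eps\mu_\gamma(\Omega)\lesssim\Delta.
\end{equation}
If $\gamma\ge0$ and $\gamma_i=0$ for $i\notin A$, the middle term in \eqref{eq:identity} vanishes, so that
\begin{equation}\label{eq:upper}
\Delta\lesssim\|\zeta\|_{L^2}^2+\eps\mu_\gamma(\Omega).
\end{equation}

\subsection{Exploiting the single-slip condition}

Slip on two different planes cannot coexist in a ball without dislocations.

\begin{lemma}\label{lem:cross}
There is $C_1\ge1$ such that, for admissible $\gamma$, for $m_i\nparallel m_j$ and for $B(x,C_1r)\subset\Omega$,
\[
\min\Big\{\int_{B(x,r)}|\gamma_i|,\int_{B(x,r)}|\gamma_j|\Big\}\le Cr\,\mu_\gamma(B(x,C_1r)).
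\]
\end{lemma}

\begin{proof}
We use the coordinates $y_1=m_i\cdot x$, $y_2=m_j\cdot x$, $y_3=(m_i\times m_j)\cdot x$ and set $f=|\gamma_i|$, $g=|\gamma_j|$. After scaling and translation, it suffices to show on the unit cube $Z$ that
\begin{equation}\label{eq:cube}
\min\Big\{\int_Zf,\int_Zg\Big\}\le\big(|D_2f|+|D_3f|+|D_1g|+|D_3g|\big)(Z).
\end{equation}
We use that the variation of a directional derivative is the integral of the variations on lines \cite[Section~3.11]{AFP}.

Let $a(y_3)$ and $b(y_3)$ be the integrals of $f$ and $g$ over the slice at height $y_3$, and fix a slice on which $fg=0$ a.e. Suppose first that for a.e.\ $y_1$ the function $f(y_1,\cdot,y_3)$ vanishes on a set of positive length. Then $a(y_3)$ is bounded by the variation of $f$ in direction $y_2$ within the slice. Otherwise there is a set of $y_1$ of positive length for which $f(y_1,\cdot,y_3)\neq0$ a.e., and thus $g(y_1,\cdot,y_3)=0$ a.e. In this case $g(\cdot,y_2,y_3)$ vanishes on a set of positive length for a.e.\ $y_2$, and $b(y_3)$ is bounded by the variation of $g$ in direction $y_1$ within the slice. Therefore
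\[
\int_0^1\min\{a,b\}\,dy_3\le(|D_2f|+|D_1g|)(Z).
\]
Since $|a-\int_Zf|\le|D_3f|(Z)$ and $|b-\int_Zg|\le|D_3g|(Z)$ a.e., we obtain \eqref{eq:cube}.
\end{proof}

\subsection{The multiplier estimate}

By \eqref{eq:coercive}, the component of $e(\varphi)$ orthogonal to $X$ is controlled partly in $L^2$ and partly in $L^1$. The next lemma is adapted to this splitting. We write $\eta_\lambda=\lambda^{-3}\eta(\cdot/\lambda)$ and extend functions on $\Omega$ by zero.

\begin{lemma}\label{lem:rigid}
Let $X$ be rigid and $\eta\in C_c^\infty(B(0,1))$. If $\varphi\in H_0^1(\Omega;\R^3)$ and $e(\varphi)-G_1-G_2\in X$ a.e., then for $0<\lambda\le1$,
\[
\|\varphi*\eta_\lambda\|_{L^1(\Omega)}\lesssim\lambda^{-1}\|G_1\|_{L^1(\Omega)}+\|G_2\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Let $G=G_1+G_2$. In case (R1), we have $\xi_k\cdot\nabla(\varphi\cdot\xi_k)=\xi_k\cdot G\xi_k$. Integration along lines gives $\|\varphi\|_{L^1}\lesssim\|G\|_{L^1}$, which implies the claim.

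In case (R2), let $\mathbb A(\xi)$ be the matrix with rows $\sigma_k\xi$. Then $\mathbb A(\nabla)\varphi=H$ on $\R^3$, where $H_k=\sigma_k:G$. Hence $p(\nabla)\varphi=\adj\mathbb A(\nabla)H$. By \cite[Theorem~10.2.1]{H}, the operator $p(\nabla)$ has a fundamental solution $\Gamma$ such that $\tilde p\,\widehat{\chi\Gamma}$ is bounded for every $\chi\in C_c^\infty(\R^3)$. Here $\tilde p=(\sum_\alpha|\partial^\alpha p|^2)^{1/2}$.

We take $\chi=1$ on a sufficiently large ball. As $\varphi$ has compact support,
\[
\varphi*\eta_\lambda=T*\eta_\lambda*H\quad\text{in }\Omega,\qquad T=\adj\mathbb A(\nabla)(\chi\Gamma).
\]
Let $\xi=\rho\theta$ with $|\theta|=1$. By (R2), $\tilde p(\xi)\gtrsim\rho^3|p(\theta)|+\rho^2$. The entries of $\adj\mathbb A$ are quadratic, and so
\[
|\widehat T(\xi)|\lesssim(1+\rho|p(\theta)|)^{-1}.
\]
In particular, $\widehat T$ is bounded, which controls the contribution of $G_2$.

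At a zero of $p$ on the sphere, $\nabla p$ is tangential by Euler's identity and does not vanish. Thus $\mathcal H^2(\{\theta:|p(\theta)|\le t\})\lesssim t$, and $\int_{S^2}(1+\rho|p|)^{-2}\lesssim\rho^{-1}$. It follows that
\[
\|T*\eta_\lambda\|_{L^2}^2\lesssim\int_0^\infty\rho\,(1+\lambda\rho)^{-4}\,d\rho\lesssim\lambda^{-2}.
\]
Young's inequality now controls the contribution of $G_1$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We fix an admissible pair and use the notation of Section~\ref{sec:prelim}, with $\mu=\mu_\gamma$.

\subsection{The rigid case}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(ii)]
Let $G_1=\sum_{i\notin A}\gamma_iM_i$, $G_2=\zeta$ and $G=G_1+G_2$. Then
\begin{equation}\label{eq:split}
\sum_{i\in A}\gamma_iM_i=F^p+e(\varphi)-G.
\end{equation}
In particular, $e(\varphi)-G\in X$. We fix a ball $U\Subset\Omega$ and a standard mollifier $\eta$, and set $\lambda=\eps^{1/3}$.

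\emph{Step 1: A pointwise estimate.}
For $x\in U$, let $i\in A$ maximize $\int_{B(x,\lambda)}|\gamma_i|$. If $j\in A$ and $m_j\nparallel m_i$, Lemma~\ref{lem:cross} yields $|\gamma_j*\eta_\lambda|(x)\lesssim\lambda^{-2}\mu(B(x,C_1\lambda))$. By assumption, $F^p$ has a positive distance from the span of the remaining $M_j$, $j\in A$. Mollifying \eqref{eq:split}, we infer that
\[
1\lesssim|e(\varphi)*\eta_\lambda|(x)+|G*\eta_\lambda|(x)+\lambda^{-2}\mu(B(x,C_1\lambda)).
\]

\emph{Step 2: Conclusion.}
We integrate over $U$ and apply Lemma~\ref{lem:rigid} to the derivatives of $\eta$. Together with \eqref{eq:coercive}, this gives
\[
1\lesssim\lambda^{-2}\|G_1\|_{L^1}+\lambda^{-1}\|G_2\|_{L^2}+\lambda\mu(\Omega)\lesssim\eps^{-2/3}\Delta+(\eps^{-2/3}\Delta)^{1/2}.
\]
Hence $\Delta\gtrsim\eps^{2/3}$.
\end{proof}

\subsection{The boundary layer}

\begin{proof}[Proof of Theorem~\ref{thm:soft}(ii)]
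By assumption, the quadratic form $F^p$ does not vanish identically on any of the planes $m_i^\perp$. We can therefore choose a unit vector $\nu$ such that
\begin{equation}\label{eq:nu}
(m_i\times\nu)\cdot F^p(m_i\times\nu)\ne0\quad\text{for all }i,\qquad \nu\cdot(m_i\times m_j)\ne0\quad\text{whenever }m_i\nparallel m_j.
\end{equation}
Since $\Omega$ is bounded and of class $C^1$, $\nu$ is the outer normal at some $x_0\in\partial\Omega$. For a small constant $r_0$, let $z\in\partial\Omega\cap B(x_0,r_0)$, $r\le r_0$ and $D=\Omega\cap B(z,r)$.

\emph{Step 1: Two slip planes are needed in $D$.}
Let $i$ maximize $\int_D|\gamma_i|$ and write $m=m_i$. We fix $\psi\in C_c^\infty(B(0,1))$ with $\int_{\nu^\perp}\partial_\nu\psi=1$ and define
\[
\Sigma_{ab}=(m\times\nabla)_a(m\times\nabla)_b\psi,\qquad\Sigma^{z,r}=\Sigma((\cdot-z)/r).
\]
The field $\Sigma$ is symmetric and divergence free, and $\Sigma m=0$. Two integrations by parts give
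\[
\int_{\{y\cdot\nu<0\}}\Sigma\,dy=(m\times\nu)\otimes(m\times\nu).
\]
If $r_0$ is small, \eqref{eq:nu} thus implies $|\int_\Omega\Sigma^{z,r}:F^p|\ge cr^3$. On the other hand, $\int_\Omega\Sigma^{z,r}:e(\varphi)=0$, and $\Sigma:M_j=0$ if $m_j\parallel m$. Testing the definition of $\zeta$ with $\Sigma^{z,r}$, we find
\begin{equation}\label{eq:two}
r^3\lesssim\int_D|\zeta|+\sum_{j:\,m_j\nparallel m_i}\min\Big\{\int_D|\gamma_i|,\int_D|\gamma_j|\Big\}.
\end{equation}

\emph{Step 2: Transport into the interior.}
Let $m_j\nparallel m_i$. By \eqref{eq:nu}, there is a unit vector $\xi\parallel m_i\times m_j$ with $\xi\cdot\nu<0$. For $y\in\overline\Omega$ near $x_0$ and small $t>0$, we have $y+t\xi\in\Omega$ and $d(y+t\xi)\ge ct$. We fix a constant $t_0$ so large that $d\ge r$ on $B(z',C_1r)\subset\Omega$, where $z'=z+t_0r\xi$. Let $R=t_0+C_1$.

The vector $\xi$ lies in both slip planes, so that $|D_\xi\gamma_l|\le\mu$ for $l\in\{i,j\}$. Moreover, for each $y$ the set of $t\in(0,t_0r)$ with $y-t\xi\in D$ has length at most $d(y)/c$. Consequently,
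\[
\int_D|\gamma_l(x+t_0r\xi)-\gamma_l(x)|\,dx\lesssim\int_{\Omega\cap B(z,Rr)}d\;d\mu,\qquad l\in\{i,j\}.
\]
We have $D+t_0r\xi\subset B(z',r)$. Lemma~\ref{lem:cross} on this ball and \eqref{eq:two} yield
\begin{equation}\label{eq:local}
r^3\lesssim\int_{\Omega\cap B(z,Rr)}|\zeta|\,dx+\int_{\Omega\cap B(z,Rr)}d\;d\mu.
\end{equation}

\emph{Step 3: Summation over scales.}
We integrate \eqref{eq:local} over $z\in\partial\Omega\cap B(x_0,r_0)$. By Fubini's theorem and H\"older's inequality,
\[
1\lesssim r^{-1/2}\|\zeta\|_{L^2}+\int_{\Omega\cap\{d<Rr\}}\frac dr\,d\mu.
\]
Summing over dyadic $r\in[\eps,r_0]$ gives $|\log\eps|\lesssim\eps^{-1/2}\|\zeta\|_{L^2}+\mu(\Omega)$. By Young's inequality and \eqref{eq:coercive}, $\eps|\log\eps|\lesssim\eps+\Delta$, and the claim follows.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We may assume that $A\ne\emptyset$, since otherwise $u=Fx$ and $\gamma=0$ have zero excess.

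\subsection{Auxiliary constructions}

For $\ell>0$, let $b^\ell$ be the $\ell$-periodic function with $b^\ell(t)=\ell/2-t$ on $[0,\ell)$. Its distributional derivative is $-1+\ell\sum_{k\in\Z}\delta_{k\ell}$. A \emph{family of bands} is a triple $\alpha=(i,\ell,f)$ with $i\in A$, $\ell>0$ and $0\le f\in C_c^\infty(\Omega)$. It corresponds to the displacement $b^\ell(m_i\cdot x)f(x)s_i$, which concentrates the slip $f$ on parallel planes and leaves the error
\[
\rho^0_\alpha=b^\ell(m_i\cdot x)\,s_i\odot\nabla f.
\]
The first lemma shows how to superpose such families under the constraint \eqref{eq:single}.

\begin{lemma}[Crossing bands]\label{lem:bands}
Consider finitely many families $\alpha=(i_\alpha,\ell_\alpha,f_\alpha)$. Let $n_\alpha$ be the number of families whose amplitude has a support meeting $\supp f_\alpha$. For every $\kappa>0$ there are a Lipschitz map $\varphi$ and a bounded $\gamma\ge0$, both compactly supported in $\Omega$, such that \eqref{eq:single} holds, $\gamma_i=0$ for $i\notin A$, and
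\begin{gather}
\Big\|e(\varphi)-\gamma\cdot M+\sum_\alpha\big(f_\alpha M_{i_\alpha}-\rho^0_\alpha\big)\Big\|_{L^2}\le\kappa,\label{eq:bands1}\\
\mu_\gamma(\Omega)\le C\sum_\alpha n_\alpha\int_\Omega\big(\ell_\alpha^{-1}f_\alpha+|\nabla f_\alpha|+\ell_\alpha|\nabla^2f_\alpha|\big)dx.\label{eq:bands2}
\end{gather}
The constant $C$ is universal.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.}
We label the families by $\alpha=1,\dots,J$ so that $\ell_1\ge\dots\ge\ell_J$. For small $\delta>0$ we set $\delta_\alpha=\delta^{3^{J-\alpha}}$. Then $\delta_\beta\le\delta_\alpha^3$ for $\beta<\alpha$. Define
\[
S_\alpha=\{x:m_{i_\alpha}\cdot x\in\ell_\alpha\Z+(0,\delta_\alpha)\},\qquad\tilde\gamma_\alpha=\frac{\ell_\alpha}{\delta_\alpha}f_\alpha1_{S_\alpha}.
\]
Let $\tilde b_\alpha$ be the periodic Lipschitz function obtained from $b^{\ell_\alpha}$ by subtracting $\ell_\alpha(1-t/\delta_\alpha)$ for $t\in[0,\delta_\alpha]$. For $\varphi=\sum_\alpha\tilde b_\alpha(m_{i_\alpha}\cdot x)f_\alpha s_{i_\alpha}$ we have
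\[
e(\varphi)=\sum_\alpha\big((\tilde\gamma_\alpha-f_\alpha)M_{i_\alpha}+\rho_\alpha^0\big)+o(1)\quad\text{in }L^2\text{ as }\delta\to0.
\]
We obtain $\bar\gamma_\alpha$ from $\tilde\gamma_\alpha$ by setting it to zero on all $S_\beta$ with $\beta<\alpha$ and $\supp f_\beta\cap\supp f_\alpha\ne\emptyset$. The functions $\bar\gamma_\alpha$ have pairwise vanishing products. Hence $\gamma_i=\sum_{\alpha:\,i_\alpha=i}\bar\gamma_\alpha$ satisfies \eqref{eq:single}. With constants depending on the families but not on $\delta$,
\[
\|\tilde\gamma_\alpha-\bar\gamma_\alpha\|_{L^2}^2\lesssim\delta_\alpha^{-2}\sum_{\beta<\alpha}\delta_\beta\to0.
\]
This proves \eqref{eq:bands1} for small $\delta$.

\emph{Step 2: The dislocation density.}
Fix $\alpha$, drop this index, and let $w=\ell^{-1}f+|\nabla f|$. Let $\Pi\subset S$ be a slip plane. A set $S_\beta$ parallel to $\Pi$ does not contribute to the variation of $\bar\gamma$ within $\Pi$. For the other $\beta<\alpha$, the set $\Pi\cap\partial S_\beta$ consists of two arrays of parallel lines, each with spacing at least $\ell_\beta\ge\ell$. The trace inequality on intervals of length $\ell$ gives $\int_{\Pi\cap\partial S_\beta}f\,d\mathcal H^1\le2\int_\Pi w\,d\mathcal H^2$. Thus the variation of $\bar\gamma$ within $\Pi$ is at most $Cn_\alpha\ell\delta_\alpha^{-1}\int_\Pi w\,d\mathcal H^2$. The same trace inequality in the normal direction shows that
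\[
\frac{\ell}{\delta_\alpha}\int_Sw\,dx\le\int_\Omega(w+\ell|\nabla w|)\,dx.
\]
Integrating over the planes and summing over $\alpha$, we obtain \eqref{eq:bands2}.
\end{proof}

For a soft normal, a corrector moves the error into $X$. Let $b_1=b^\ell$, and let $b_{j+1}$ be the periodic primitive of $b_j$ with mean zero. Then $|b_j|\le\ell^j$.

\begin{lemma}[Corrector]\label{lem:corrector}
Let $i\in A$, let $m_i$ be soft for $X$, and set $k=\dim X^\perp$. For every family $\alpha=(i,\ell,f)$ there is a Lipschitz map $w_\alpha$, supported in $\supp f$, such that $\rho_\alpha=\rho_\alpha^0+e(w_\alpha)$ takes values in $X$ and has the form
\begin{equation}\label{eq:rho}
\rho_\alpha=\sum_{j=1}^{k+1}b_j(m_i\cdot x)\,\Lambda_j\nabla^jf.
\end{equation}
The linear maps $\Lambda_j$ do not depend on $\ell$ and $f$.
\end{lemma}

\begin{proof}
We omit the index $i$. Let $\sigma_1,\dots,\sigma_k$ be a basis of $X^\perp$, and let $\mathbb A(\xi)$ be the $k\times3$ matrix with rows $\sigma_l\xi$. By softness, $\mathbb A(m)$ has a right inverse $\mathbb B$. Since $s\odot m\in X$, we have $\mathbb A(m)s=0$. Define
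\[
Q(\xi)=\det(\mathbb A(\xi)\mathbb B)\,s-\mathbb B\adj(\mathbb A(\xi)\mathbb B)\,\mathbb A(\xi)s.
\]
This is a homogeneous polynomial of degree $k$ with $\mathbb A(\xi)Q(\xi)=0$ and $Q(m)=s$. Therefore the strain of
\[
\Phi=Q(\nabla)\big(b_{k+1}(m\cdot x)f\big)
\]
is a distribution with values in $X$. By the product rule, $\Phi=b_1(m\cdot x)fs+w_\alpha$, where $w_\alpha$ is a linear combination of the terms $b_{j+1}(m\cdot x)\nabla^jf$, $1\le j\le k$. Hence $w_\alpha$ is Lipschitz and \eqref{eq:rho} holds. Away from the planes $\{m\cdot x\in\ell\Z\}$ we have $\rho_\alpha=e(\Phi)+f\,s\odot m\in X$. By one-sided continuity, the right-hand side of \eqref{eq:rho} lies in $X$ everywhere.
\end{proof}

\subsection{Arbitrary data}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(i)]
Let $J$ be the largest integer with $2^{-J}\ge\eps$. For $0\le j\le J$, we choose $\theta_j\in C_c^\infty(\Omega;[0,1])$ with $\theta_j=1$ where $d\ge2^{-j}$, $\theta_j=0$ where $d\le2^{-j-1}$, and $|\nabla^l\theta_j|\lesssim2^{jl}$. Set $\chi_0=\theta_0$ and $\chi_j=\theta_j-\theta_{j-1}\ge0$. We apply Lemma~\ref{lem:bands} to the families
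\[
(i,\ell_j,\gamma_i^*\chi_j),\qquad i\in A,\quad 0\le j\le J,\qquad\ell_j=\eps^{1/3}2^{-2j/3}\le2^{-j}.
\]
The numbers $n_\alpha$ are bounded, and $|\supp\chi_j|\lesssim2^{-j}$. Up to an arbitrarily small error in $L^2$, we have $\zeta=(1-\theta_J)F^p+\sum_\alpha\rho_\alpha^0$. Hence \eqref{eq:upper} gives
\[
\Ex(F)\lesssim2^{-J}+\sum_{j=0}^J2^{-j}\big((2^j\ell_j)^2+\eps\ell_j^{-1}\big)\lesssim\eps+\eps^{2/3}\sum_{j\ge0}2^{-j/3}\lesssim\eps^{2/3}.\qedhere
\]
\end{proof}

\subsection{Soft slip planes}

We now work under the assumptions of Theorem~\ref{thm:soft}(i). The slip which has not yet been concentrated in bands is described by a bounded Borel map $g:\R^3\to\R^A$ that vanishes outside $\Omega$. We equip $\R^A$ with the maximum norm, write $\mathbf 1=(1,\dots,1)$, and define
\[
[g]_r=\sup_{0<t\le r}\frac1t\int_{\R^3}\osc(g,B(x,t))\,dx,\qquad
\K_K=\{z\in[0,\infty)^A:\max_iz_i\le K\min_iz_i\}.
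\]
Here $\osc(g,B)=\sup_{y,y'\in B}|g(y)-g(y')|$. The set $\K_K$ is a convex cone. Since $F$ is regular, we can fix $K_0\ge2$ with $\gamma^*\in\K_{K_0}$.

The following lemma adds one generation of bands. The main point is that $C_0$ does not depend on the ratio $q$ between consecutive scales.

\begin{lemma}[One generation]\label{lem:step}
There are $C_0\ge1$ and $q_0\in(0,\frac14]$ with the following property. Let $q\le q_0$, $\lambda\le1$, $\ell=4q\lambda$ and $K\in[K_0,2K_0]$, and let $g$ take values in $\K_K$. Then there are $h\in C_c^\infty(\Omega;\R^A)$ with $0\le h\le g$ componentwise, and a bounded Borel map $g'$ vanishing outside $\Omega$, such that
\begin{equation}\label{eq:step}
g'\cdot M=(g-h)\cdot M+\sum_{i\in A}\rho_{(i,\ell,h_i)}
\end{equation}
and
\begin{itemize}
\item[(a)] $g'$ takes values in $\K_{K(1+C_0q)}$, and $|g'|\le(1+C_0q)|g|$;
\item[(b)] $\|g'\|_{L^1}\le C_0\lambda[g]_{4\lambda}$ and $[g']_\ell\le C_0[g]_{4\lambda}$;
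\item[(c)] $\int(|\nabla h|+\ell|\nabla^2h|)\,dx\le C_0[g]_{4\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: A majorant of the oscillation.}
We set
\[
\omega(x)=\sup_{z\in\lambda\Z^3}2^{-|x-z|/\lambda}\osc(g,B(z,2\lambda)).
\]
Then $\omega(x)\le2^{|x-y|/\lambda}\omega(y)$ for all $x,y$. The balls $B(z,\lambda/2)$ are disjoint, and $B(z,2\lambda)\subset B(x,4\lambda)$ for $x\in B(z,\lambda/2)$. Therefore
\begin{equation}\label{eq:omega}
\int_{\R^3}\omega\,dx\lesssim\lambda^3\sum_z\osc(g,B(z,2\lambda))\lesssim\lambda[g]_{4\lambda}.
\end{equation}

\emph{Step 2: The choice of $h$.}
We call $z\in\lambda\Z^3$ good if $\min_ig_i(z)\ge3\omega(z)$. We set $h^z=g(z)-3\omega(z)\mathbf 1\ge0$ for good $z$, and $h^z=0$ otherwise. Let $x\in B(z,2\lambda)$, so that $|g(x)-g(z)|\le\omega(z)$. If $z$ is good, then
\begin{equation}\label{eq:good}
2\omega(z)\le g_i(x)-h^z_i\le4\omega(z)\quad\text{for all }i\in A.
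\end{equation}
If $z$ is not good, then $|g(x)|\le(3K+1)\omega(z)$. In both cases, $g(x)-h^z\in\K_K$ and $|g(x)-h^z|\lesssim\omega(x)$.

Let $(\eta_z)$ be a smooth, nonnegative partition of unity with $\eta_z\in C_c^\infty(B(z,2\lambda))$ and $|\nabla^j\eta_z|\lesssim\lambda^{-j}$. We define $h=\sum_z\eta_zh^z$. If $h^z\neq0$, then $g\ge h^z$ does not vanish anywhere in $B(z,2\lambda)$, and this ball lies in $\Omega$. Hence $h\in C_c^\infty(\Omega;\R^A)$. From
\[
g-h=\sum_z\eta_z(g-h^z),\qquad \nabla^jh(x)=\sum_z(h^z-g(x))\otimes\nabla^j\eta_z(x)\quad(j\ge1),
\]
we obtain
\begin{equation}\label{eq:h}
g-h\in\K_K,\qquad|g-h|\lesssim\omega,\qquad|\nabla^jh|\le C_j\lambda^{-j}\omega\quad(j\ge1).
\end{equation}
In particular, $0\le h\le g$, and (c) follows from \eqref{eq:omega}.

The reserve $g-h$ is also bounded from below:
\begin{equation}\label{eq:reserve}
\min_i(g_i-h_i)\ge\omega/2\quad\text{on }\supp h.
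\end{equation}
Indeed, each $x\in\supp h$ lies in $B(z_0,2\lambda)$ for some good $z_0$. By \eqref{eq:good}, $\min_ig_i(x)\ge2\omega(z_0)\ge\omega(x)/2$. It follows that $\min_i(g_i(x)-h_i^z)\ge\omega(x)/2$ for every $z$ with $x\in B(z,2\lambda)$, whether $z$ is good or not. Averaging with the weights $\eta_z(x)$ gives \eqref{eq:reserve}.

\emph{Step 3: Absorbing the error.}
Let $\rho=\sum_{i\in A}\rho_{(i,\ell,h_i)}$, defined at every point by \eqref{eq:rho}. It takes values in $X$ and is supported in $\supp h$. By \eqref{eq:h} and $\ell\le\lambda$,
\begin{equation}\label{eq:rhobound}
|\rho|\lesssim\frac\ell\lambda\,\omega=4q\omega.
\end{equation}
We fix a linear map $\Lambda:X\to\R^A$ with $(\Lambda Y)\cdot M=Y$ for $Y\in X$, and set
\[
g'=g-h+\Lambda\rho.
\]
Then \eqref{eq:step} holds. By \eqref{eq:reserve} and \eqref{eq:rhobound}, we have $|\Lambda\rho|\le Cq\min_i(g_i-h_i)$ everywhere. This implies (a) if $q_0$ is small. Moreover, $|g'|\lesssim\omega$, and \eqref{eq:omega} gives the first estimate in (b).

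\emph{Step 4: The oscillation of $g'$.}
Let $t\le\ell$. By \eqref{eq:h}, $\osc(h,B(x,t))\lesssim t\omega(x)/\lambda$. Let $P_t$ be the $t$-neighbourhood of the planes $\{m_i\cdot x\in\ell\Z\}$, $i\in A$. Away from these planes, \eqref{eq:rho} and \eqref{eq:h} give $|\nabla\rho|\lesssim\omega/\lambda$. Using \eqref{eq:rhobound} on $P_t$, we find
\[
\osc(\rho,B(x,t))\lesssim\frac t\lambda\,\omega(x)+\frac\ell\lambda\,\omega(x)1_{P_t}(x).
\]
Since $\omega$ varies at most by a bounded factor over distances of order $\ell$, we have $\int_{P_t}\omega\lesssim t\ell^{-1}\int\omega$. Hence $[h]_\ell+[\rho]_\ell\lesssim\lambda^{-1}\int\omega\lesssim[g]_{4\lambda}$. As $[g]_\ell\le[g]_{4\lambda}$, this completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}(i)]
Let
\[
n=\lceil|\log\eps|^{1/2}\rceil,\qquad q=e^{-n},\qquad\lambda_j=q^{j+1},\qquad\ell_j=4q\lambda_j=4\lambda_{j+1}.
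\]
Then $q^n\le\eps$. For small $\eps$, we also have $q\le q_0$ and $(1+C_0q)^n\le2$.

\emph{Step 1: Iteration.}
We start from $g^{(0)}=\gamma^*1_\Omega$, which satisfies $[g^{(0)}]_4\lesssim1$. For $j=0,\dots,n-1$, we apply Lemma~\ref{lem:step} to $g^{(j)}$ with $\lambda=\lambda_j$ and denote the result by $h^{(j)}$ and $g^{(j+1)}$. By (a), all iterates take values in $\K_{2K_0}$, so that the lemma remains applicable. By (a) and (b),
\begin{equation}\label{eq:iterates}
\|g^{(j)}\|_{L^\infty}\lesssim1,\qquad[g^{(j)}]_{4\lambda_j}\lesssim C_0^j,\qquad\|g^{(j)}\|_{L^1}\lesssim(C_0q)^j.
\end{equation}
Consider the families $\alpha=(i,\ell_j,h_i^{(j)})$ with $i\in A$ and $0\le j<n$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:telescope}
g^{(n)}\cdot M=F^p-\sum_\alpha\big(f_\alpha M_{i_\alpha}-\rho_\alpha\big)\quad\text{in }\Omega.
\end{equation}

\emph{Step 2: Energy estimate.}
Let $\varphi$ and $\gamma$ be given by Lemma~\ref{lem:bands} for these families, with $\kappa=\eps$. We set $u=Fx+\varphi+\sum_\alpha w_\alpha$. The pair $(u,\gamma)$ is admissible, and \eqref{eq:upper} applies to it. By \eqref{eq:bands1} and \eqref{eq:telescope}, its misfit satisfies $\|\zeta-g^{(n)}\cdot M\|_{L^2}\le\eps$. Thus \eqref{eq:iterates} yields
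\[
\|\zeta\|_{L^2}^2\lesssim(C_0q)^n+\eps^2\lesssim C_0^n\eps.
\]
Next, $n_\alpha\lesssim n$ and $h^{(j)}\le g^{(j)}$. By \eqref{eq:bands2}, (c) and \eqref{eq:iterates},
\[
\mu_\gamma(\Omega)\lesssim n\sum_{j=0}^{n-1}\Big(\frac{(C_0q)^j}{q^{j+2}}+C_0^{j}\Big)\lesssim n^2C_0^ne^{2n}.
\]
We conclude that $\Ex(F)\lesssim\eps\,n^2C_0^ne^{2n}$, which is at most $\eps\exp(C|\log\eps|^{1/2})$.
\end{proof}

\section{Verification of the criteria}\label{sec:generic}

We first show that the exceptional data are negligible.

\begin{lemma}\label{lem:data}
Almost every $F\in\Sym$ is regular. For almost every $F$ with $\dim X\ge3$, the strain $F^p$ is not of the form $a\odot m_i$.
\end{lemma}

\begin{proof}
The stress $\sigma_F$ lies in the relative interior of one of the finitely many faces of the polyhedron $\{\sigma:|\sigma:M_i|\le\tau_i\text{ for all }i\}$. This face determines $A$, the signs of the $s_i$, and $X$. Its affine hull is a translate of $X^\perp$. We have $F=\C^{-1}\sigma_F+F^p$, where $F^p$ belongs to the cone generated by the $M_i$, $i\in A$. If $F^p$ is in the relative interior of this cone, it is a combination of all generators with positive coefficients, and $F$ is regular. The remaining $F$ lie in finitely many affine spaces of dimension at most $\dim X^\perp+\dim X-1=5$. The trace-free matrices of the form $a\odot m_i$ form a space of dimension two. If $\dim X\ge3$, the same count therefore applies to them.
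\end{proof}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{itemize}
\item[(i)] If $s_1,m_1,s_2,m_2$ span $\R^3$, then $M_1,M_2$ are linearly independent and their span is rigid.
\item[(ii)] Outside a proper analytic subset of $SO(3)^3$, the matrices $M_1,M_2,M_3$ are linearly independent and their span is rigid.
\item[(iii)] Outside a proper analytic subset of $SO(3)^4$, the normal $m_1$ is soft for every space containing $M_2,M_3,M_4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ranges of $M_1$ and $M_2$ are different planes, so the matrices are independent. Each vector $\xi=a\times b$ with $a\in\{s_1,m_1\}$ and $b\in\{s_2,m_2\}$ satisfies $\xi\cdot M_1\xi=\xi\cdot M_2\xi=0$. Suppose that some $v\ne0$ is orthogonal to all four of these vectors. Then the projections of $a$ and $b$ onto $v^\perp$ are linearly dependent for all such $a,b$. Each of the two pairs contains a vector with nonzero projection. Hence all four projections lie on one line, which contradicts the assumption. The vectors $\xi$ thus span $\R^3$, and (R1) holds.

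(ii) Consider the cubic
\[
\xi\mapsto\det(M_1,M_2,M_3,e_1\odot\xi,e_2\odot\xi,e_3\odot\xi),
\]
where the determinant is taken in the six-dimensional space $\Sym$. It vanishes identically if the $M_i$ are dependent. Otherwise it is a nonzero multiple of the cubic $p$ formed with a basis of $X^\perp$, where $X$ is their span. Its discriminant is an analytic function on the connected manifold $SO(3)^3$. It therefore suffices to find one triple for which $\nabla p$ has no nontrivial complex zero.

Let $X$ be spanned by
\[
e_2\odot e_3,\qquad e_1\odot(e_2-e_3),\qquad\diag(1,-2,1)+2\sqrt2\,e_1\odot(e_2-e_3).
\]
These matrices are trace-free and singular. Each has eigenvalues $t,0,-t$ with $t\neq0$, and is thus a multiple of the strain of a slip system. The space $X^\perp$ is spanned by the identity, $\diag(1,0,-1)$ and $2e_1\odot(e_2+e_3)$. For $\xi=(x,y,z)$, we compute
\[
p=x^2(2z-y)-yz(y+z),\qquad\nabla p=\big(2x(2z-y),\,-x^2-2yz-z^2,\,2x^2-y^2-2yz\big).
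\]
Suppose that $\nabla p=0$. If $x=0$, then $z(2y+z)=y(y+2z)=0$. If $y=2z$, then $x^2+5z^2=x^2-4z^2=0$. In both cases $\xi=0$.

(iii) The normal $m_1$ is soft if the restrictions of $M_2,M_3,M_4$ to $m_1^\perp$ are linearly independent. This fails only on the zero set of an analytic function, for instance their Gram determinant. The strains of all slip systems span the trace-free matrices, and these restrict to all quadratic forms on $m_1^\perp$. Hence the function does not vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We exclude the families in which two normals are parallel, or two systems violate the assumption of Lemma~\ref{lem:generic}(i). We also exclude those in which some triple or ordered quadruple belongs to one of the exceptional sets in Lemma~\ref{lem:generic}. The excluded families form a proper analytic subset of $SO(3)^N$. Let $F$ be outside the null sets of Lemma~\ref{lem:data}.

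If $\#A\le1$, then $(Fx,\gamma^*)$ is admissible and has zero excess.

If $\#A\in\{2,3\}$, then $X$ is rigid and the $M_i$, $i\in A$, are independent. As $F$ is regular, $F^p$ is not a multiple of any one of them. Each plane carries a single system, so Theorem~\ref{thm:rigid} applies.

If $\#A\ge4$, then every active normal is soft for $X$, and $\dim X\ge3$. Both parts of Theorem~\ref{thm:soft} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fcc}]
Let $m_1,m_2$ be non-parallel normals of type $\langle111\rangle$. A nonzero vector in their span which is orthogonal to $m_1$ is of type $\langle112\rangle$, and hence not parallel to $s_1$. Thus $s_1,m_1,m_2$ span $\R^3$. The first claim follows from Lemma~\ref{lem:generic}(i), the regularity of $F$ and Theorem~\ref{thm:rigid}.

If five independent systems are active, then $X^\perp$ consists of the multiples of the identity. Every normal is soft, and Theorem~\ref{thm:soft} gives the second claim.
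\end{proof}

\end{document}
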